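\documentclass{article}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\PCL}{\mathbb{PCL}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\HK}{\mathcal{H}_{\KK}}
\newcommand{\SK}{\mathcal{S}_{\KK}}
\newcommand{\N}{\mathsf{N}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\W}{\mathsf{W}}
\newcommand{\Wp}{\mathsf{W}^{+}}
\newcommand{\Ce}{\mathsf{C}}
\newcommand{\Un}{\mathsf{U}}
\newcommand{\Ve}{\mathsf{V}}
\newcommand{\Lc}{\mathsf{L}{>}}
\newcommand{\Rc}{\mathsf{R}{>}}
\newcommand{\seq}{\Rightarrow}
\newcommand{\Bl}{\mathcal{B}}
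\newcommand{\Cl}{\mathcal{C}}

\title{Standard nested calculi and optimal proof search\\ for preferential conditional logics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Unlabelled, cut-free calculi are given for Burgess' logic $\PCL$, for all its extensions by normality, total reflexivity, weak centering, centering, uniformity and absoluteness, and for the corresponding logics of Lewis. Each calculus has finitely many rules with at most three premisses. All rules are invertible, and every sequent can be read as a formula. Proof search has optimal complexity for every system: EXPTIME with uniformity, coNP with absoluteness, and PSPACE otherwise. A failed search yields a neighbourhood countermodel, and matching lower bounds on the size of countermodels are proved. The completeness problem for weak centering is also settled. The usual axioms are incomplete for weakly centered neighbourhood models, with or without uniformity, and one further axiom makes them complete.
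\end{abstract}

\section{Introduction}

A conditional $A>B$ says that $B$ holds in the most plausible situations in which $A$ holds. If plausibility is only a partial order, the resulting logic is Burgess' $\PCL$ \cite{burgess}, whose flat fragment corresponds to the system P of non-monotonic reasoning \cite{klm}. If any two situations are comparable, it is Lewis' logic $\VV$ \cite{lewis}. Each is the base of a family of fifteen systems.

Girlando, Negri and Olivetti \cite{gno} gave a neighbourhood semantics and cut-free labelled calculi for the preferential family. For the systems without absoluteness they obtained decision procedures, with a stated NEXPTIME bound, and finite countermodels. They left three problems open \cite[Section 8]{gno}. The first is to find \emph{standard} unlabelled calculi for $\PCL$ and its extensions, that is, calculi with finitely many rules, each having a fixed number of premisses. The second is to reach optimal complexity, if necessary by changing the structure of the calculi. The third is to prove the axiom systems with weak centering complete for neighbourhood models.

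Optimal calculi are known for parts of the family. Schr\"oder, Pattinson and Hausmann \cite{sph} gave one for $\PCL$. More recently, Ciabattoni, Rozplokhas and Tesi \cite{crt} gave an optimal sequent calculus for $\PCL$ and a hypersequent calculus for its extension with reflexivity and absoluteness. We know of no unlabelled calculus for the preferential logics with uniformity alone or with uniformity and centering, and of no internal calculus with an EXPTIME search for Lewis' logics with uniformity.

In this paper we solve the first two problems for every system of both families. We use nested sequents whose blocks $[\Sigma:\Pi\seq\Lambda]$ are indexed by sets of formulas, and are read as $\bigvee\Sigma>(\bigwedge\Pi\to\bigvee\Lambda)$. The calculus for $\PCL$ adds two rules to classical logic. For $A>B\in\Delta$ there is the rule
\[
\frac{\Gamma\seq\Delta,[A:A\seq B]}{\Gamma\seq\Delta}\ \Rc
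\]
and for $A>B\in\Gamma$ the rule
\[
\frac{\begin{array}{c}
\Gamma\seq\Delta,[\Sigma:\Pi\seq\Lambda,A]\qquad \Gamma\seq\Delta,[\Sigma:B,\Pi\seq\Lambda]\\[2pt]
\Gamma\seq\Delta,[\Sigma:\Pi\seq\Lambda],[\Sigma,A:A\seq\Sigma]
\end{array}}{\Gamma\seq\Delta,[\Sigma:\Pi\seq\Lambda]}\ \Lc .
\]
Applied freely, $\Lc$ generates exponentially many blocks. We show that a suitable order of application needs only one new block per antecedent, for each conditional to be refuted. With uniformity or absoluteness, distant parts of a sequent interact. We show that this interaction can be summarised by a state of linear size which only increases during the search.

The resulting bounds are collected below, where $n$ is the number of distinct subformulas of the input. Each entry is optimal. Moreover, all systems are decided in deterministic time $2^{O(n)}$.

\begin{center}
\begin{tabular}{lll}
\hline
Systems & Proof search & Worlds in a countermodel\\
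\hline
without uniformity or absoluteness & PSPACE & $2^{\Theta(n)}$\\
with uniformity & EXPTIME & $2^{\Theta(n)}$\\
$\mathbb{PA}$, $\mathbb{PNA}$, $\mathbb{PTA}$ & coNP & $\Theta(n^2)$\\
with absoluteness and centering & coNP & $1$\\
all others with absoluteness & coNP & $\Theta(n)$\\
\hline
\end{tabular}
\end{center}

The third problem has a negative answer for $\mathbb{PW}$ and $\mathbb{PWU}$. The schema $A\land(\top>B)\to(A>B)$ is valid in weakly centered models, and these systems do not derive it. We prove that it is the only missing axiom, and we identify models for which the original systems are complete.

Section 2 presents the logics and the incompleteness result. Sections 3 and 4 introduce the calculi and their structural properties. Section 5 describes the search, and Section 6 extracts countermodels from it, which gives completeness and admissibility of cut. Section 7 proves the upper and lower bounds. Section 8 compares the results with earlier work.

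\section{The logics and their neighbourhood models}

Formulas are built from atoms and $\bot$ by $\land,\lor,\to,>$. We put $\neg A:=A\to\bot$ and $\top:=\bot\to\bot$. The axiom system of $\PCL$ extends classical logic by the following rules and axioms.
\begin{center}
\begin{tabular}{ll}
(RCEA) & from $A\leftrightarrow B$ infer $(A>C)\leftrightarrow(B>C)$\\
(RCK) & from $A\to B$ infer $(C>A)\to(C>B)$\\
(ID) & $A>A$\\
(R-And) & $(A>B)\land(A>C)\to(A>(B\land C))$\\
(CM) & $(A>B)\land(A>C)\to((A\land B)>C)$\\
(OR) & $(A>C)\land(B>C)\to((A\lor B)>C)$
\end{tabular}
\end{center}
We use two of its well-known theorems \cite[Proposition 2.1]{gno}:
\[
\text{(MOD)}\ \ (A>\bot)\to(B>\neg A),\qquad
\text{(DT)}\ \ ((A\land B)>C)\to(A>(B\to C)).
\]

\begin{definition}
A \emph{neighbourhood model} consists of a non-empty set $W$ of worlds, a valuation of the atoms, and a family $N(x)$ of non-empty subsets of $W$ for each $x\in W$. A set of worlds \emph{meets} $A$ if one of its elements satisfies $A$. Boolean connectives are interpreted as usual. We put $x\Vdash A>B$ iff every $\alpha\in N(x)$ that meets $A$ includes some $\beta\in N(x)$ that meets $A$ and whose elements all satisfy $A\to B$.
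\end{definition}

\begin{figure}[ht]
\centering\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{lll}
\hline
& Axiom & Condition, for all $x$\\
\hline
(N) & $\neg(\top>\bot)$ & $N(x)\neq\emptyset$\\
(T) & $A\to\neg(A>\bot)$ & $x\in\bigcup N(x)$\\
(W) & $(A>B)\to(A\to B)$ & $\{x\}\in N(x)$\\
(W$^+$) & $A\land(\top>B)\to(A>B)$ & $N(x)\ne\emptyset$, and $x\in\alpha$ for all $\alpha\in N(x)$\\
(C) & $A\land B\to(A>B)$ & $\{x\}\in N(x)$, and $x\in\alpha$ for all $\alpha\in N(x)$\\
\hline
(U$_1$) & $(\neg A>\bot)\to(\neg(\neg A>\bot)>\bot)$ & $\bigcup N(y)=\bigcup N(x)$ for all $y\in\bigcup N(x)$\\
(U$_2$) & $\neg(A>\bot)\to((A>\bot)>\bot)$ & \\
\hline
(A$_1$) & $(A>B)\to(C>(A>B))$ & $N(y)=N(x)$ for all $y\in\bigcup N(x)$\\
(A$_2$) & $\neg(A>B)\to(C>\neg(A>B))$ & \\
\hline
(CV) & $(A>C)\land\neg(A>\neg B)\to((A\land B)>C)$ & $N(x)$ is a chain under inclusion\\
\hline
\end{tabular}
\caption{Axioms and conditions for the extensions}\label{fig:ax}
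\end{figure}

\begin{definition}
A \emph{system} $\KK$ is given by three choices from Figure \ref{fig:ax}.
\begin{itemize}
\item Its \emph{family} is $\PP$ or $\VV$. The latter has axiom (CV) and its condition.
\item Its \emph{level} is one of $0<\N<\T<\W<\Wp<\Ce$. The system has the axioms of all levels up to its own. Its models must satisfy the condition of its own level. Level $0$ has no axiom or condition, and level $\W$ is used only in family $\PP$.
\item It is \emph{plain}, \emph{uniform} or \emph{absolute}. Uniform systems have (U$_1$), (U$_2$) and their condition. Absolute systems have (A$_1$), (A$_2$) and their condition.
\end{itemize}
We write $\HK$ for the axiom system and call the corresponding models \emph{$\KK$-models}.
\end{definition}

Systems are named by their letters, as in $\mathbb{PNA}$ or $\mathbb{PW}^{+}\mathbb{U}$. Axiom (W$^+$) follows from (W) and (C), since (W) gives $(\top>B)\to B$. It also follows from (W) and (CV), since (W) gives $A\to\neg(\top>\neg A)$. So our axiom systems include the fifteen of \cite{gno} and their fifteen extensions by (CV).

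The condition called \emph{weak centering} is that of level $\Wp$. In \cite{gno} it is paired with axiom (W). Theorem \ref{thm:incomplete} explains why we depart from this.

\begin{proposition}\label{prop:sound}
Every theorem of $\HK$ is valid in all $\KK$-models.
\end{proposition}
\begin{proof}
For the axioms and conditions of \cite{gno}, including (W) under weak centering, this is \cite[Theorem 3.1]{gno}. For (CV) see \cite{lewis}. Two cases remain.

If $\{x\}\in N(x)$, the conditions for (N) and (T) hold. If moreover $x\Vdash A\land(A>B)$, the truth condition applied to $\{x\}$ gives $x\Vdash B$. This proves (W).

Assume weak centering, and let $x\Vdash A\land(\top>B)$. Every $\alpha\in N(x)$ includes some $\beta\in N(x)$ on which $B$ holds. This $\beta$ contains $x$, so it meets $A$. This proves (W$^+$).
\end{proof}

\begin{theorem}[Incompleteness]\label{thm:incomplete}
The formula $p\land(\top>q)\to(p>q)$ is valid in all weakly centered models, but it is derivable neither in $\mathbb{PW}$ nor in $\mathbb{PWU}$.
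\end{theorem}
\begin{proof}
Validity has just been shown. Take three worlds $x,y,z$ with
\[
N(x)=\{\{x\},\{y\},\{y,z\}\},\qquad N(y)=N(z)=\{\{x\},\{y\},\{z\}\}.
\]
Let $p$ hold exactly at $x,z$ and $q$ exactly at $x,y$. This is a $\mathbb{PWU}$-model, and $x\Vdash p\land(\top>q)$. The set $\{y,z\}$ meets $p$ only at $z$, where $q$ fails. Hence $x\nVdash p>q$, and Proposition \ref{prop:sound} applies.
\end{proof}

\section{A family of nested sequent calculi}

\begin{definition}
A \emph{sequent} is an expression
\[
G=\quad\Gamma\seq\Delta,[\Sigma_1:G_1],\dots,[\Sigma_k:G_k]\qquad(k\ge0),
\]
where $\Gamma,\Delta,\Sigma_i$ are finite sets of formulas, the $G_i$ are sequents, and \emph{each $\Sigma_i$ contains a formula of the antecedent of $G_i$}. Here $\Gamma$ is the antecedent and $\Delta$ the succedent of $G$. The \emph{blocks} $[\Sigma_i:G_i]$ form a multiset; $\Sigma_i$ is the \emph{index} of the block and $G_i$ its \emph{content}. The formula interpretation is
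\[
\iota(G)=\bigwedge\Gamma\to\bigvee\Delta\lor\bigvee_{i\le k}\Bigl(\bigvee\Sigma_i>\iota(G_i)\Bigr).
\]
\end{definition}

A sequent is thus a finite tree. For a node $u$ we write $G_u$ for the sequent rooted at $u$, $\Gamma_u$ and $\Delta_u$ for its antecedent and succedent, and $\Sigma_u$ for its index if $u$ is not the root. The letters $u,v,w$ only refer to positions; they are not part of the syntax.

Rules apply at any depth, and each premiss is obtained from the conclusion by adding something to it. Figure \ref{fig:rules} lists these additions. Its first two lines are the rules displayed in the Introduction. To \emph{merge} $G_v$ into $u$ is to add $\Gamma_v$ to $\Gamma_u$, $\Delta_v$ to $\Delta_u$, and copies of the blocks of $G_v$ at $u$. The nodes named in a rule need not be distinct.

\begin{figure}[ht]
\centering\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{lll}
\hline
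Rule & Applies when & Additions, one for each premiss\\
\hline
$\Rc$ & $A>B\in\Delta_u$ & $[A:A\seq B]$ at $u$\\
$\Lc$ & $A>B\in\Gamma_u$, $v$ a child of $u$ & $A$ to $\Delta_v$ \ $\mid$ \ $B$ to $\Gamma_v$ \ $\mid$ \ $[\Sigma_v,A:A\seq\Sigma_v]$ at $u$\\
\hline
$\N$ & always & $[\top:\top\seq\ ]$ at $u$\\
$\T$ & $A>B\in\Gamma_u$ & $A$ to $\Delta_u$ \ $\mid$ \ $[A:A\seq\ ]$ at $u$\\
$\W$ & $A>B\in\Gamma_u$ & $A$ to $\Delta_u$ \ $\mid$ \ $B$ to $\Gamma_u$\\
$\Wp$ & $v$ a child of $u$ & $\Sigma_v$ to $\Delta_u$ \ $\mid$ \ $[\Sigma_v,\top:G_v]$ at $u$\\
$\Ce$ & $v$ a child of $u$ & $\Sigma_v$ to $\Delta_u$ \ $\mid$ \ merge $G_v$ into $u$\\
\hline
$\Un$ & $A>B\in\Gamma_u$, $v$ any node $(*)$ & $A$ to $\Delta_v$ \ $\mid$ \ $[A:A\seq\ ]$ at $u$\\
$\mathsf{A_L}$ & $A>B\in\Gamma_v$, $u$ any node & $A>B$ to $\Gamma_u$\\
$\mathsf{A_R}$ & $v$ not the root, $u$ any node & $[\Sigma_v:G_v]$ at $u$\\
\hline
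$\Ve$ & $v,w$ children of $u$ & $\Sigma_v$ to $\Sigma_w$ \ $\mid$ \ $\Sigma_w$ to both $\Sigma_v$ and $\Delta_v$\\
\hline
\multicolumn{3}{l}{$(*)$ At levels $0$ and $\N$, the node $v$ must not be the root.}
\end{tabular}
\caption{Rules for the conditional and for the extensions}\label{fig:rules}
\end{figure}

\begin{definition}
A sequent is \emph{initial} if $\Gamma_u\cap\Delta_u\ne\emptyset$ or $\bot\in\Gamma_u$ for some node $u$. The calculus $\SK$ has the initial sequents, the usual G3 rules for $\land,\lor,\to$ with the principal formula kept in the premisses, and the following rules:
\begin{itemize}
\item $\Rc$, $\Lc$, and those of $\N,\T,\W,\Wp,\Ce$ up to the level of $\KK$;
\item $\Un$ if $\KK$ is uniform, $\mathsf{A_L}$ and $\mathsf{A_R}$ if it is absolute, and $\Ve$ if its family is $\VV$.
\end{itemize}
In the absolute systems of level $\Ce$, which collapse to classical logic, the first premiss of rule $\Ce$ is omitted.
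\end{definition}

All these calculi are standard. Every formula in a derivation is a subformula of the end sequent or of $\top$. Informally, a block with index $\Sigma$ describes a most plausible world satisfying $\bigvee\Sigma$. Rule $\Lc$ says that either this world satisfies $A\to B$, or there is a more plausible world satisfying $A$, which must falsify all of $\Sigma$.

\begin{example}
We derive $A>B,\,A>C\seq(A\land B)>C$. Rule $\Rc$ creates $[A\land B:A\land B\seq C]$. Apply $\Lc$ to this block and $A>C$. The first two premisses are derivable by propositional rules, and the third contains $[A\land B,A:A\seq A\land B]$. Apply $\Lc$ to that block and $A>B$. Again the first two premisses are derivable. The third is initial, because $A$ is already in the index.
\end{example}

We prove soundness with respect to the axioms, since this will also give their completeness. Let $X,Y$ range over maximal $\HK$-consistent sets, and put $X^H=\{E\mid H>E\in X\}$. We recall \cite[Lemma 3.3]{gno}: $H\in X^H$, and
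\begin{equation}\label{eq:exist}
H>E\notin X\quad\text{iff}\quad E\notin Y\text{ for some }Y\supseteq X^H .
\end{equation}
A \emph{realisation} of $G$ assigns a maximal consistent set $X_u$ to each node $u$, so that $\Gamma_u\subseteq X_u$, $\Delta_u\cap X_u=\emptyset$, and $X_u^{\bigvee\Sigma_v}\subseteq X_v$ for each child $v$ of $u$. By \eqref{eq:exist} and induction on $G$, there is a realisation with $X$ at the root iff $\iota(G)\notin X$. So $G$ has a realisation iff $\iota(G)$ is not a theorem of $\HK$.

\begin{theorem}[Soundness]\label{thm:sound}
If $G$ is derivable in $\SK$, then $\iota(G)$ is a theorem of $\HK$.
\end{theorem}
\begin{proof}
Initial sequents have no realisation. We show that a realisation of the conclusion of a rule extends to one of its premisses. The propositional cases are immediate. Write $X=X_u$, $Y=X_v$ and, if $v$ is not the root, $H=\bigvee\Sigma_v$. Copied nodes receive the same sets as their originals. We use (RCEA) tacitly.

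\emph{Rules $\Rc$, $\N$, $\T$, $\W$.} For the first three, \eqref{eq:exist} realises the new block, using (N) or (T) where needed. For $\T$, take the first premiss instead if $A\notin X$. For $\W$, axiom (W) gives $A\notin X$ or $B\in X$.

\emph{Rule $\Lc$.} From $A>B\in X$ we get $(H\lor A)>(A\to B)\in X$ by (DT). If $(H\lor A)>H\in X$, then $H>(A\to B)\in X$ by (CM). Hence $A\notin Y$ or $B\in Y$, and one of the first two premisses is realised. Otherwise \eqref{eq:exist} gives $Y'\supseteq X^{H\lor A}$ with $H\notin Y'$. Then $A\in Y'$, and $Y'$ realises the new block.

\emph{Rules $\Wp$, $\Ce$.} If $H\notin X$, the first premiss is realised. Let $H\in X$. Axiom (W$^+$) gives $X^{H\lor\top}\subseteq X^H\subseteq Y$. Axiom (C) gives $X\subseteq X^H\subseteq Y$, and so $X=Y$. In each case the second premiss is realised.

\emph{Rule $\Un$.} By (U$_1$), (U$_2$) and (MOD), the sets assigned to a node and to its child contain the same formulas of the form $E>\bot$. Hence all nodes agree on these formulas. If $A\notin Y$, the first premiss is realised. Let $A\in Y$. If $v$ has a parent, then $A>\bot$ is not in the set of that parent, by (MOD). If $v$ is the root, then (T) is available and $A>\bot\notin Y$. In both cases $A>\bot\notin X$, and \eqref{eq:exist} realises the new block.

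\emph{Rules $\mathsf{A_L}$, $\mathsf{A_R}$.} By (A$_1$) and (A$_2$), all nodes agree on all conditionals, which suffices. If the level is $\Ce$, then $E\in X$ implies $\top>E\in X$, hence $\top>E\in Y$ and $E\in Y$. So $X=Y$, which justifies the one-premiss form of rule $\Ce$.

\emph{Rule $\Ve$.} Let $J=\bigvee\Sigma_w$. If $(H\lor J)>\neg J\notin X$, then (CV) gives $X^{H\lor J}\subseteq X^J\subseteq X_w$, and the first premiss is realised. Otherwise $(H\lor J)>H\in X$, so (CM) gives $X^{H\lor J}\subseteq X^H\subseteq Y$. In particular $\neg J\in Y$, and the second premiss is realised.
\end{proof}

\section{Structural properties}

A \emph{homomorphism} $h\colon G\to G'$ maps nodes to nodes and children of $u$ to children of $h(u)$, in such a way that $\Gamma_u\subseteq\Gamma_{h(u)}$, $\Delta_u\subseteq\Delta_{h(u)}$ and, for $u$ not the root, $\Sigma_u\subseteq\Sigma_{h(u)}$. It need not be injective or preserve the root. We write $G\sqsubseteq G'$ if there is one. This relation is transitive, and it holds between the conclusion of a rule and each of its premisses.

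\begin{lemma}\label{lem:hom}
Let $h\colon G\to G'$ be a homomorphism, and let a rule have conclusion $G$ and premisses $G_i$. Then the same rule has an instance with conclusion $G'$ and premisses $G'_i$ such that $h$ extends to homomorphisms $G_i\to G'_i$. If $G$ is initial, so is $G'$.
\end{lemma}
\begin{proof}
Apply the rule to the same formulas at the images of the nodes concerned. The conditions of application are preserved; for $(*)$, note that a node with a parent is mapped to a node with a parent. Each set of formulas added in $G_i$ is included in the set added at the corresponding place in $G'_i$. Map a newly created block to the newly created block, and map the copy of a node $t$ to the copy of $h(t)$. The last assertion is clear.
\end{proof}

\begin{proposition}\label{prop:struct}
If $G\sqsubseteq G'$ and $G$ is derivable, then $G'$ has a derivation of no greater height. In particular, weakening by formulas or blocks and contraction of blocks are height-preserving admissible, and all rules are height-preserving invertible.
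\end{proposition}
\begin{proof}
Use induction on the derivation and Lemma \ref{lem:hom}.
\end{proof}

Admissibility of cut is proved in Corollary \ref{cor:cut}.

\section{Decision procedure}

Fix a system $\KK$ and a sequent $G_0$. By Proposition \ref{prop:struct}, we may assume that no node of $G_0$ carries two identical blocks. Let $n$ be the number of distinct subformulas in $G_0$ plus its number of nodes. Let $\Phi$ consist of these subformulas together with $\top$ and $\bot$. Let $\Bl$ consist of
\begin{itemize}
\item the blocks occurring in $G_0$ at any depth, the block $[\top:\top\seq\ ]$, and the blocks $[A:A\seq B]$ and $[A:A\seq\ ]$ for $A>B\in\Phi$;
\item the blocks obtained from these by adding $\top$ to the index.
\end{itemize}
A sequent $s=(\Gamma_s\seq\Delta_s,\Theta_s)$ is \emph{basic} if $\Gamma_s,\Delta_s\subseteq\Phi$ and its blocks form a set $\Theta_s\subseteq\Bl$. We write $s\subseteq t$ for inclusion in all three components. Since $\Phi$ and $\Bl$ have $O(n)$ elements, there are $2^{O(n)}$ basic sequents. They include $G_0$ and the contents of all blocks in $\Bl$.

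\subsection{Saturation and ladders}

The \emph{local rules} are the propositional rules, $\Rc$, and those of $\N,\T,\W,\Wp,\Ce$ that belong to $\SK$. A basic sequent is \emph{saturated} if it is not initial and, for each instance of a local rule with $u$ the root, it already contains the additions of some premiss.

To \emph{saturate} a basic sequent, apply instances violating this condition in a fixed order, dropping repeated blocks and stopping at initial sequents. All sequents obtained are basic, and each step adds an element. The result is a tree of height $O(n)$ whose leaves are initial or saturated.

\begin{definition}
Let $s$ be saturated. A \emph{ladder} for $s$ is a sequence $L_1,\dots,L_m$ ($m\ge0$) of non-empty sets of basic sequents such that, for all $A>B\in\Gamma_s$, $j\le m$ and $t\in L_j$,
\begin{equation}\label{eq:ladder}
A\in\Delta_t,\quad\text{or}\quad B\in\Gamma_t,\quad\text{or}\quad A\in\Gamma_r\text{ for some }r\in L_1\cup\dots\cup L_{j-1}.
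\end{equation}
The $L_j$ are its \emph{layers}, and their elements are its \emph{rungs}. A rung $t\in L_j$ \emph{serves} the block $[\Sigma:S]$ if $S\subseteq t$ and $\Sigma\subseteq\Delta_r$ for all $r\in L_1\cup\dots\cup L_{j-1}$. We then also say that the ladder serves the block.

In family $\PP$, a \emph{support} for $s$ consists of one ladder for each block of $\Theta_s$, which serves that block and has singleton layers. In family $\VV$, it consists of a single ladder serving all blocks of $\Theta_s$.
\end{definition}

\begin{lemma}\label{lem:ladder}
For each saturated $s$ there is a tree of applications of $\Lc$ and, in family $\VV$, of $\Ve$, with conclusion $s$ and height $O(n^3)$, such that each leaf is initial or supplies a support for $s$. The rungs of this support are contents of blocks at the root of the leaf. Their number is $O(n^2)$ in family $\PP$ and $O(n)$ in family $\VV$. Each branch can be generated in polynomial time from the choices of premisses.
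\end{lemma}
\begin{proof}
All rules are applied with $u$ the root, so the contents of its blocks remain basic. Note that the third premiss of $\Lc$ is initial whenever $A\in\Sigma_v$.

\emph{Family $\PP$.} For each block of $\Theta_s$ in turn, start an empty list and \emph{visit} that block. To visit a block $v$, go through the formulas $A>B\in\Gamma_s$ as follows.
\begin{itemize}
\item If some block in the list has $A$ in its antecedent, pass to the next formula.
\item Otherwise apply $\Lc$ to $A>B$ and $v$. In the first two premisses, pass to the next formula. In the third, stop if $A\in\Sigma_v$. If $A\notin\Sigma_v$, visit the new block and then pass to the next formula.
\end{itemize}
When all formulas have been treated, append $v$ to the list.

Consider a branch, and the run that starts from $[\Sigma:S]\in\Theta_s$. We claim that at most one new block is visited for each antecedent $A$. Suppose that $w$ is such a block. While the visit of $w$ lasts, every block to which $\Lc$ is applied has $A$ in its index, so any further third premiss for $A$ is initial. Once that visit ends, $w$ is in the list, and all conditionals with antecedent $A$ are skipped. This proves the claim. A run therefore has $O(n)$ visits and $O(n^2)$ rule applications, and there are $O(n)$ runs.

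When a block is appended, its content satisfies \eqref{eq:ladder} with respect to the blocks before it. So the contents in a completed list, taken as singleton layers, form a ladder. The starting block comes last. All indices in the run include $\Sigma$, so every new block has $\Sigma$ in its succedent. Hence the last rung serves $[\Sigma:S]$.

\emph{Family $\VV$.} Apply $\Ve$ as long as some pair of children $v,w$ of the root violates
\begin{equation}\label{eq:V}
\Sigma_v\subseteq\Sigma_w\quad\text{or}\quad\Sigma_w\subseteq\Sigma_v\cap\Delta_v .
\end{equation}
When there is no such pair, the indices form a chain, and $\Sigma_w\subsetneq\Sigma_v$ implies $\Sigma_w\subseteq\Delta_v$. Group the contents into layers by index, with larger indices first. Then each block of $\Theta_s$ is served by its present content. If \eqref{eq:ladder} holds, stop. If it fails for $A>B$ and the content of $v$, apply $\Lc$ to them, and repeat the procedure in each non-initial premiss.

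Suppose that, at this last step, a block $w$ has already been created for the antecedent $A$, so that $A\in\Gamma_w\cap\Sigma_w$. Since \eqref{eq:ladder} fails, $w$ is not in an earlier layer than $v$. Thus $A\in\Sigma_w\subseteq\Sigma_v$, and the third premiss is initial. So only $O(n)$ blocks appear at the root along a branch. Every step creates a block or enlarges one of the three sets of formulas of a block, and hence the height is $O(n^2)$.
\end{proof}

\subsection{States and the search}

Rules $\Un$, $\mathsf{A_L}$ and $\mathsf{A_R}$ connect arbitrary nodes. A state records what the rest of a sequent makes available to them.

\begin{definition}\label{def:states}
We define the finite ordered set of \emph{states}, the states that a sequent \emph{attests}, and the \emph{$\sigma$-saturations} of a basic sequent $s$.

\emph{Plain systems.} There is one state, attested by every sequent. Saturate $s$.

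\emph{Uniform systems.} A state $\sigma$ maps the antecedents of the conditionals in $\Phi$ to $\{0,1,2\}$, and states are ordered pointwise. A sequent attests $\sigma$ if
\begin{itemize}
\item whenever $\sigma(A)=1$, some node has a formula $A>B$ in its antecedent;
\item whenever $\sigma(A)=2$, some node other than the root has $A$ in its antecedent.
\end{itemize}
First add to $\Delta_s$ every $A$ with $\sigma(A)=1$. Then saturate, using one more local step: add the block $[A:A\seq\ ]$ if $\sigma(A)=2$ and some $A>B$ is in the antecedent. Finally \emph{discard} the leaves whose antecedent contains some $A>B$ with $\sigma(A)=0$.

\emph{Absolute systems.} A state is a pair $\sigma=(\Psi,\Xi)$, where $\Psi\subseteq\Phi$ is a set of conditionals and $\Xi\subseteq\Bl$. States are ordered by componentwise inclusion. A sequent $G$ attests $\sigma$ if each member of $\Psi$ is in the antecedent of some node, and $(\ \seq b)\sqsubseteq G$ for each $b\in\Xi$. Add $\Psi$ to $\Gamma_s$ and $\Xi$ to $\Theta_s$, and saturate. \emph{Discard} the leaves $t$ such that $\Gamma_t$ contains a conditional outside $\Psi$ or $\Theta_t\ne\Xi$.

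In all cases, the $\sigma$-saturations of $s$ are the saturated leaves that are not discarded. The \emph{$\sigma$-expansion} of $s$ is obtained by continuing each of them with the tree of Lemma \ref{lem:ladder}. The leaves that supply supports are called \emph{open}.

\emph{Root} $\sigma$-saturations and the \emph{root} $\sigma$-expansion of $G_0$ are defined in the same way, with one exception: in uniform systems of level $0$ or $\N$, the first addition to the succedent is omitted.
\end{definition}

\begin{definition}\label{def:search}
For plain and uniform systems, let $\Cl_\sigma$ be the least set of basic sequents that contains $s$ whenever every open leaf of the $\sigma$-expansion of $s$ has a rung in $\Cl_\sigma$. For absolute systems, let $\Cl_\sigma$ be the set of basic sequents with no $\sigma$-saturation. The search \emph{succeeds at $\sigma$} if every open leaf of the root $\sigma$-expansion of $G_0$ has a rung in $\Cl_\sigma$.
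\end{definition}

The search thus expands one node at a time and then descends into its blocks, keeping only the state in memory. The next proof assembles these pieces into a derivation.

\begin{lemma}\label{lem:success}
If the search succeeds at every state, then $G_0$ is derivable in $\SK$.
\end{lemma}
\begin{proof}
Call $G$ \emph{$\sigma$-good} if $G_0\sqsubseteq G$ and $G$ attests $\sigma$. This property passes from the conclusion of a rule to its premisses. We show by downward induction on $\sigma$ that every $\sigma$-good sequent is derivable. This suffices, since $G_0$ is good for the least state.

Let $G$ be $\sigma$-good, and let $h\colon s\to G$ send the root of a basic sequent $s$ to $u$. Consider either the $\sigma$-expansion of $s$, assuming that $u$ is not the root of $G$, or the root $\sigma$-expansion, assuming that $s=G_0$. By Lemma \ref{lem:hom}, its rule applications can be reproduced in $G$. Its other steps are reproduced as follows.
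\begin{itemize}
\item To add $A$ to $\Delta_u$ when $\sigma(A)=1$, apply $\Un$ to an attesting occurrence of some $A>B$, with $u$ in the role of $v$. Condition $(*)$ holds by the definition of the root expansion. The first premiss is the one required. The second contains $[A:A\seq\ ]$, so it attests the state obtained by raising $\sigma(A)$ to $2$.
\item To add $[A:A\seq\ ]$ at $u$ when $\sigma(A)=2$ and $A>B\in\Gamma_u$, apply $\Un$ with a non-root node $v$ such that $A\in\Gamma_v$. The first premiss is initial, and the second is the one required.
\item To add $\Psi$ and $\Xi$ at $u$, apply $\mathsf{A_L}$ and $\mathsf{A_R}$ to the attesting formulas and blocks.
\end{itemize}
A $\sigma$-good sequent into which a discarded leaf maps also attests a state strictly above $\sigma$. So $G$ is derived from sequents of three kinds: initial ones, ones derivable by the induction hypothesis, and $\sigma$-good ones into which an open leaf maps. In the last case, each rung of that leaf maps into the sequent with its root sent to a non-root node.

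Now use a second induction, on the stage at which $s$ enters $\Cl_\sigma$. It shows that a $\sigma$-good sequent is derivable whenever some $s\in\Cl_\sigma$ maps into it at a non-root node. (For absolute systems there are no open leaves to consider here.) Finally, reproduce the root expansion in an arbitrary $\sigma$-good sequent. Each open leaf has a rung in $\Cl_\sigma$, so that sequent is derivable.
\end{proof}

\section{Semantic completeness}

\begin{definition}\label{def:cert}
A \emph{certificate} is a state $\sigma$ together with a set $O$ of basic sequents such that:
\begin{enumerate}
\item[(i)] some root $\sigma$-saturation of $G_0$ has a support with all rungs in $O$;
\item[(ii)] every $s\in O$ has a $\sigma$-saturation which, unless $\KK$ is absolute, has a support with all rungs in $O$.
\end{enumerate}
\end{definition}

If the search fails at $\sigma$, there is a certificate. For plain and uniform systems, let $O$ be the complement of $\Cl_\sigma$. For absolute systems, let $O$ be the set of rungs of an open leaf of the root expansion that has no rung in $\Cl_\sigma$.

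\begin{lemma}\label{lem:model}
If $(\sigma,O)$ is a certificate, then $\iota(G_0)$ is false at some world of a $\KK$-model with at most $2|O|+1$ worlds. For absolute systems, $O(n)$ worlds suffice at levels $\W$ and $\Wp$, and one world at level $\Ce$.
\end{lemma}
\begin{proof}
Let $W=\{\rho\}\cup(O\times\{0,1\})$. To each $x\in W$ attach a saturated sequent $s_x=(\Gamma_x\seq\Delta_x,\Theta_x)$: to $\rho$ the one given by (i), and to $(s,i)$ the one given by (ii). Thus $G_0\subseteq s_\rho$ and $s\subseteq s_{(s,i)}$. An atom is true at $x$ iff it belongs to $\Gamma_x$.

We regard the rungs in the support of $s_\rho$ as worlds of $O\times\{0\}$, and those in the support of $s_{(s,i)}$ as worlds of $O\times\{1-i\}$. This gives the \emph{ladders of $x$}. In plain and uniform systems, $x$ is not on its own ladders. In absolute systems, all $s_x$ have the same conditionals in the antecedent and the same blocks, and we give every world the ladders of $\rho$. Condition \eqref{eq:ladder} and the property of serving a block remain true when each rung is replaced by the larger sequent attached to it.

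We postpone the absolute systems of level at least $\W$ to the end of the proof.

\medskip\noindent\emph{The model.} Define $Z(x)$ by the following table.
\begin{center}
\begin{tabular}{l|ccc}
& plain & uniform & absolute\\
\hline
level below $\T$ & $\emptyset$ & $W\setminus\{\rho\}$ & $\emptyset$\\
level at least $\T$ & $x$ and the worlds on its ladders & $W$ & $W$
\end{tabular}
\end{center}
The \emph{$j$-th segment} of a ladder of $x$, for $1\le j\le m$, is $L_1\cup\dots\cup L_j$, with $x$ added at levels $\Wp$ and $\Ce$. Let $N(x)$ consist of all segments of the ladders of $x$, of $\{x\}$ at levels $\W$ and $\Ce$, and of $Z(x)$ if it is non-empty.

A non-empty $Z(x)$ is the largest member of $N(x)$. Hence the conditions of the levels from $\T$ on are satisfied. At level $\N$, saturation gives a block in $\Theta_x$, and therefore a segment. In uniform systems, $\bigcup N(x)=Z(x)$ does not depend on $x$. In absolute systems, $N(x)$ does not depend on $x$. In family $\VV$ there is one ladder, so $N(x)$ is a chain. We thus have a $\KK$-model.

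The \emph{degree} of a formula is its nesting depth of $>$. A block $[\Sigma:S]$ has the degree and truth value of $\bigvee\Sigma>\iota(S)$. It suffices to prove the following claim, which we do by induction on the degree.
\begin{quote}
For every world $x$, the members of $\Gamma_x$ are true at $x$, and those of $\Delta_x$ and $\Theta_x$ are false at $x$.
\end{quote}
Within one degree, we first treat conditionals in $\Gamma_x$ and blocks. A conditional $A>B\in\Delta_x$ is then false because $[A:A\seq B]\in\Theta_x$. Atoms, $\bot$ and Boolean compounds follow from saturation, by induction on the formula.

\medskip\noindent\emph{Conditionals in $\Gamma_x$.} Let $A>B\in\Gamma_x$, and let $\alpha\in N(x)$ meet $A$. From level $\W$ on, saturation gives $x\Vdash A\to B$. This settles the case of the additional neighbourhood $\{x\}$.

If $\alpha$ is a segment, let $\beta\subseteq\alpha$ be the first segment of the same ladder that meets $A$, say the $j$-th. No world in an earlier layer satisfies $A$, so none has $A$ in its antecedent. By \eqref{eq:ladder}, each $y\in L_j$ has $A\in\Delta_y$ or $B\in\Gamma_y$. Hence $A\to B$ holds throughout $\beta$.

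If $\alpha=Z(x)$, it suffices to find a segment that meets $A$. Choose $y\in Z(x)$ satisfying $A$; then $A\notin\Delta_y$. If $y$ is on a ladder of $x$, we are done. Otherwise $[A:A\seq\ ]\in\Theta_x$, for the following reasons.
\begin{itemize}
\item In a plain system, $y=x$, and $s_x$ is saturated for $\T$.
\item In an absolute system, $A>B\in\Gamma_y$, the sequent $s_y$ is saturated for $\T$, and $\Theta_y=\Theta_x$.
\item In a uniform system, $\sigma(A)\ne0$ because $s_x$ was not discarded, and $\sigma(A)\ne1$ because $A\notin\Delta_y$. So $\sigma(A)=2$.
\end{itemize}
A world serving this block satisfies $A$ and lies on a ladder of $x$, as required.

\medskip\noindent\emph{Blocks.} Let $[\Sigma:S]\in\Theta_x$ and $H=\bigvee\Sigma$. Call $y$ a \emph{witness} if $S\subseteq s_y$. By the induction hypothesis, a witness falsifies $\iota(S)$. It also satisfies $H$, since $\Sigma$ contains a formula of the antecedent of $S$. We need some $\alpha\in N(x)$ that meets $H$ and such that every $\beta\in N(x)$ included in $\alpha$ and meeting $H$ contains a witness.

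Suppose first that the level is below $\Wp$ or that $x\nVdash H$. Let $y\in L_j$ serve the block, and let $\alpha$ be the $j$-th segment of that ladder. Then $y$ is a witness, and no earlier segment meets $H$. In family $\PP$, the world $y$ is the only one in $\alpha$ satisfying $H$. In family $\VV$, a member of $N(x)$ omitting $y$ is an earlier segment or, at level $\Ce$, the set $\{x\}$; none of these meets $H$. So $\alpha$ is as required.

Suppose now that the level is $\Wp$ or $\Ce$ and that $x\Vdash H$. Then $\Sigma\not\subseteq\Delta_x$. At level $\Ce$, saturation makes $x$ a witness, and we take $\alpha=\{x\}$. At level $\Wp$, saturation gives $[\Sigma,\top:S]\in\Theta_x$. No saturated sequent has $\top$ in its succedent, so this block is served by a witness $y$ in the first layer of a ladder. Let $\alpha$ be the first segment of that ladder. It suffices to see that $\alpha$ is minimal in $N(x)$. In family $\VV$ it is the least member. In family $\PP$ we have $\alpha=\{x,y\}$, and every member of $N(x)$ contains $x$ and some other world. This proves the claim.

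\medskip\noindent\emph{Absolute systems of level at least $\W$.} At levels $\W$ and $\Wp$, keep only $\rho$ and one witness for each block of $\Theta_\rho$, and call this set $W'$. Let $N(x)$ consist of all singletons of $W'$ at level $\W$, and of $W'$ alone at level $\Wp$. At level $\Ce$, the one-premiss rule makes $\rho$ a witness for each of its blocks; put $W'=\{\rho\}$ and $N(\rho)=\{W'\}$.

These are $\KK$-models in which $A>B$ is true iff $A\to B$ holds at every world. The claim follows by the same induction. A conditional in one antecedent is in all of them, so it is true by saturation for $\W$. Every block has a witness, so it is false.
\end{proof}

\begin{theorem}[Completeness]\label{thm:main}
For every system $\KK$ and every sequent $G_0$, the following are equivalent:
\begin{enumerate}
\item $G_0$ is derivable in $\SK$;
\item $\iota(G_0)$ is a theorem of $\HK$;
\item $\iota(G_0)$ is valid in all $\KK$-models;
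\item $\iota(G_0)$ is valid in all finite $\KK$-models;
\item there is no certificate;
\item the search succeeds at every state.
\end{enumerate}
\end{theorem}
\begin{proof}
Theorem \ref{thm:sound} gives $1\Rightarrow2$, and Proposition \ref{prop:sound} gives $2\Rightarrow3$. The implication $3\Rightarrow4$ is trivial. Lemma \ref{lem:model} gives $4\Rightarrow5$, the remark after Definition \ref{def:cert} gives $5\Rightarrow6$, and Lemma \ref{lem:success} gives $6\Rightarrow1$.
\end{proof}

\begin{corollary}[Admissibility of cut]\label{cor:cut}
Let $u$ be a node of $G$. If the two sequents obtained by adding $A$ to $\Delta_u$ and by adding $A$ to $\Gamma_u$ are derivable in $\SK$, then so is $G$.
\end{corollary}
\begin{proof}
By Theorem \ref{thm:main}, a sequent is derivable iff it has no realisation. A realisation of $G$ would realise one of the two sequents.
\end{proof}

\begin{corollary}[Weak centering]
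The logic of weakly centered models is $\mathbb{PW}+(\mathrm{W}^+)$, and that of weakly centered uniform models is $\mathbb{PWU}+(\mathrm{W}^+)$. The strictly weaker systems $\mathbb{PW}$ and $\mathbb{PWU}$ are the logics of the models, respectively the uniform models, with $\{x\}\in N(x)$ for all $x$. The system $\mathbb{PWA}$ is complete for weakly centered absolute models.
\end{corollary}
\begin{proof}
By Theorems \ref{thm:main} and \ref{thm:incomplete}, it remains to derive (W$^+$) in $\mathbb{PWA}$. From $\top>B$ we get $A>(\top>B)$ by (A$_1$), and then $A>B$ by (W) and (RCK).
\end{proof}

\section{Complexity and size of countermodels}

\subsection{Upper bounds}

\begin{theorem}[Complexity of proof search]\label{thm:upper}
The search of Definition \ref{def:search} decides derivability in $\SK$ in PSPACE if $\KK$ is plain, in EXPTIME if it is uniform, and in coNP if it is absolute.
\end{theorem}
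\begin{proof}
An expansion has polynomial height, sequents of polynomial size and branching at most three. So it can be traversed in polynomial space and exponential time.

\emph{Plain systems.} Decide whether $s\in\Cl_\sigma$ by traversing the expansion of $s$ and calling the procedure on the rungs of each open leaf. Let the degree of $s$ be that of $\iota(s)$. If it is positive, no rule used in the expansion raises it, so all rungs have smaller degree. If it is $0$, the only possible rung is $(\top\seq\ )$. That sequent never enters $\Cl_\sigma$, because its own expansion has an open leaf with no other rung. So no call is needed at degree $0$, and the recursion has depth $O(n)$.

\emph{Uniform systems.} There are $2^{O(n)}$ states. For each of them, compute $\Cl_\sigma$ by iteration, storing the results in a table indexed by the $2^{O(n)}$ basic sequents.

\emph{Absolute systems.} To verify failure, guess a state, a branch of the root expansion ending in an open leaf, and for each rung a branch leading to a $\sigma$-saturation. All this can be checked in polynomial time.
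\end{proof}

The time bound can be sharpened by searching for ladders directly.

\begin{theorem}\label{thm:time}
For every system, derivability is decidable in deterministic time $2^{O(n)}$.
\end{theorem}
\begin{proof}
We decide whether there is a certificate. For each of the $2^{O(n)}$ states, start from the set $O$ of all basic sequents, repeatedly delete those violating (ii), and then test (i). Saturation trees have height $O(n)$, and hence size $2^{O(n)}$. So it suffices to decide in time $2^{O(n)}$ whether a saturated $s$ has a support with rungs in a given set $O$.

Consider the following graph on pairs $(E,\Omega)$, with $E\subseteq\Phi$ and $\Omega\subseteq\Theta_s$. For $\Omega'\subseteq\Omega$, let $L$ be the set of all $t\in O$ such that
\begin{itemize}
\item $A\in\Delta_t$ or $B\in\Gamma_t$ or $A\in E$, for every $A>B\in\Gamma_s$;
\item $\Sigma\subseteq\Delta_t$, for every $[\Sigma:S]\in\Omega'$.
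\end{itemize}
Draw an edge from $(E,\Omega)$ to $(E\cup\bigcup_{t\in L}\Gamma_t,\,\Omega')$ if $L\neq\emptyset$ and each $[\Sigma:S]\in\Omega\setminus\Omega'$ has $S\subseteq t$ for some $t\in L$. This graph can be built in time $2^{O(n)}$.

The sets $L$ along a path from $(\emptyset,\Omega)$ to some $(E,\emptyset)$ form a ladder serving all of $\Omega$. Conversely, take such a ladder with rungs in $O$, and choose a serving rung for each block. At step $j$, let $\Omega'$ consist of the blocks whose chosen rung comes after layer $j$. By induction on $j$, the resulting set $L$ includes $L_j$, so we obtain a path.

In family $\VV$, test reachability with $\Omega=\Theta_s$. In family $\PP$, test it with $\Omega=\{b\}$ for each $b\in\Theta_s$. This is enough, since a ladder serving $b$ can be given singleton layers: list the rungs of the earlier layers in order, followed by the serving rung.
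\end{proof}

A 3-CNF with $m$ clauses has $O(m)$ subformulas. Under the Exponential Time Hypothesis, its satisfiability cannot be decided in time $2^{o(m)}$ \cite{ipz}. Under that hypothesis, the exponent in Theorem \ref{thm:time} is therefore optimal up to a constant factor.

\subsection{Lower bounds}

The complexity classes of Theorem \ref{thm:upper} are those found by Friedman and Halpern \cite{fh} for preferential models. We give one translation that yields hardness for all our non-absolute systems, and also the exponential lower bound on models.

Let $d,e$ be fresh atoms, and put $e_0=\neg e$ and $e_1=e$. Define translations $\tau_0,\tau_1$ of modal formulas that fix atoms, commute with Boolean connectives, and satisfy
\[
\tau_i(\Box\varphi)=d\to(e_{1-i}>\tau_{1-i}\varphi).
\]
Put $\varphi^*=(e_0\to\tau_0\varphi)\land(e_1\to\tau_1\varphi)$. Both the length and the number of subformulas grow by at most a constant factor.

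\begin{lemma}\label{lem:modal}
\leavevmode
\begin{enumerate}
\item Every finite neighbourhood model carries a relation $R$ with $R(x)\subseteq\bigcup N(x)$ such that, for all $\varphi$, we have $x\Vdash\varphi^*$ iff $\varphi$ holds at $x$ in the Kripke model given by $R$.
\item For every finite Kripke model $M$ there is a $\mathbb{VCU}$-model on $M\times\{0,1\}$ such that, for all $\varphi$, we have $(a,i)\Vdash\varphi^*$ iff $\varphi$ holds at $a$ in $M$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $f(x,A)$ be the set of worlds that satisfy $A$ and lie in some member of $N(x)$ that is minimal among those meeting $A$. In a finite model, $x\Vdash A>B$ iff $B$ holds throughout $f(x,A)$. For $x\Vdash e_i$, put $R(x)=f(x,e_{1-i})$ if $x\Vdash d$, and $R(x)=\emptyset$ otherwise. By induction on $\varphi$, such an $x$ satisfies $\tau_i\varphi$ iff $\varphi$ holds at $x$. This proves the first statement.

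For the second, let the successors of $(a,i)$ be the pairs $(b,1-i)$ with $b$ a successor of $a$. Let $(a,i)$ satisfy the atoms of $a$, together with $e$ iff $i=1$, and $d$ iff $a$ has a successor. Let $N(x)$ consist of $\{x\}$, of $x$ together with its successors, and of the whole domain. This is a $\mathbb{VCU}$-model, and the relation $R$ defined above is its successor relation. The projection to $M$ preserves the truth of modal formulas.
\end{proof}

A $\mathbb{VCU}$-model is a $\KK$-model for every non-absolute $\KK$.

\begin{corollary}
Derivability in $\SK$ is PSPACE-complete for plain systems, EXPTIME-complete for uniform systems, and coNP-complete for absolute systems.
\end{corollary}
\begin{proof}
Satisfiability in the modal logic K is PSPACE-hard \cite{ladner}. It is EXPTIME-hard to decide whether some Kripke model satisfies $\psi$ everywhere and $\varphi$ somewhere, and finite models suffice for both problems \cite[Chapter 6]{brv}. By Lemma \ref{lem:modal} and Theorem \ref{thm:main}, the first problem reduces to satisfiability of $\varphi^*$. For uniform systems, the second reduces to satisfiability of $\varphi^*\land\psi^*\land(\neg\psi^*>\bot)$. Indeed, if this formula holds at $x$, then $\psi^*$ holds throughout $\{x\}\cup\bigcup N(x)$, which is closed under $R$ by uniformity. For absolute systems, hardness comes from classical logic.
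\end{proof}

\begin{theorem}[Size of countermodels]
Let $c_\KK(n)$ be the least number such that every non-theorem of $\KK$ with at most $n$ distinct subformulas is false in a $\KK$-model with at most $c_\KK(n)$ worlds. Then:
\begin{enumerate}
\item $c_\KK(n)=2^{\Theta(n)}$ if $\KK$ is plain or uniform;
\item $c_\KK(n)=\Theta(n^2)$ for $\mathbb{PA}$, $\mathbb{PNA}$ and $\mathbb{PTA}$;
\item $c_\KK(n)=\Theta(n)$ for the other absolute systems, except that $c_\KK(n)=1$ at level $\Ce$.
\end{enumerate}
The upper bounds are met by the models extracted from a failed search.
\end{theorem}
\begin{proof}
The upper bounds follow from Lemmas \ref{lem:ladder} and \ref{lem:model}, with the certificates described after Definition \ref{def:cert}. For the lower bounds, we give satisfiable formulas with $O(k)$ distinct subformulas that have only large models.

\emph{1.} We use a variant of the usual binary tree formula. Let $P$ be the conjunction, over $i\le k$, of
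\[
(q_i\land p_i\to\Box(q_i\land p_i))\land(q_i\land\neg p_i\to\Box(q_i\land\neg p_i)).
\]
Put $\varphi_{k+1}=\top$ and
\[
\varphi_i=P\land\Diamond(q_i\land p_i)\land\Diamond(q_i\land\neg p_i)\land\Box\varphi_{i+1}.
\]
Then $\varphi_1$ has $O(k)$ distinct subformulas. It holds at the root of the binary tree of depth $k$, where $q_i$ is true at depth at least $i$ and $p_i$ records the $i$-th choice. In any model of $\varphi_1$, induction on $j$ shows that each valuation of $p_1,\dots,p_j$ occurs at a world satisfying $q_1,\dots,q_j$ and $\varphi_{j+1}$. By Lemma \ref{lem:modal}, the formula $\varphi_1^*$ is satisfiable in a $\KK$-model and needs at least $2^k$ worlds.

\emph{2.} Let $a_i=p_i\land\neg(p_1\lor\dots\lor p_{i-1})$ and $b_j=q_j\land\neg(q_1\lor\dots\lor q_{j-1})$, with disjunctions associated to the left. The $a_i$ are pairwise incompatible, and so are the $b_j$. The formula
\[
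\bigwedge_{i\le k}\bigl((r\lor a_i)>\neg r\bigr)\ \land\ \bigwedge_{j\le k}\neg\bigl((r\lor\neg b_j)>\neg r\bigr)
\]
has $O(k)$ distinct subformulas. Suppose that it holds at $x$, and fix $i,j$. By the $j$-th negative conjunct, some $\alpha\in N(x)$ meets $r\lor\neg b_j$, and every $\beta\subseteq\alpha$ in $N(x)$ meeting $r\lor\neg b_j$ meets $r$. In particular $\alpha$ meets $r$. By the $i$-th positive conjunct, some $\beta\subseteq\alpha$ in $N(x)$ meets $a_i$ but not $r$. Then $\beta$ does not meet $\neg b_j$, so it contains a world satisfying $a_i\land b_j$. Hence there are at least $k^2$ worlds.

To satisfy the formula, take worlds $(i,j)$ at which only $p_i,q_j$ are true, and a world $*$ at which only $r$ is true. For every $x$, let $N(x)$ consist of all singletons $\{(i,j)\}$ and all sets $\{*,(1,j),\dots,(k,j)\}$. This is a $\mathbb{PTA}$-model of the formula.

\emph{3.} The formula $\bigwedge_{i\le k}\neg(a_i>\bot)$ needs $k$ worlds. It is satisfied on a set $W$ with one world for each $a_i$, taking $N(x)=\{W\}$, or all singletons at level $\W$.
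\end{proof}

\section{Related work and discussion}

We have given standard internal calculi, with optimal proof search and countermodels of optimal worst-case size, for the whole preferential family and for Lewis' family. The semantics and the problems come from \cite{gno}. Theorem \ref{thm:main} reproves the completeness results of that paper for the axiom systems, and those of Lewis \cite{lewis}. Its new axiomatic content concerns levels $\W$ and $\Wp$ of family $\PP$. It also shows that a calculus sound and complete for weakly centered neighbourhood models, as the labelled one of \cite{gno} is, captures $\mathbb{PW}+(\mathrm{W}^+)$ and proves more than $\mathbb{PW}$.

Concerning proof systems, the calculi of \cite{ggos,gns,gno} cover many extensions of $\PCL$ by means of labels. The closest unlabelled calculi are those of \cite{sph} and \cite{crt}; the latter treats $\PCL$ and $\mathbb{PTA}$. Optimal proof search for these two logics is thus not new. For Lewis' logics without uniformity, optimal calculi appear in \cite{lp}, and standard ones in \cite{op,glop16}. Hypersequent calculi and decision procedures for $\mathbb{VTU}$ and its extensions are given in \cite{glop17}. Our calculi cover uniformity in both families, with or without reflexivity, and attain the EXPTIME bound.

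Several ingredients have antecedents. Nested sequents indexed by a single formula were introduced for weaker conditional logics by Alenda, Olivetti and Pozzato \cite{aop}. Blocks carrying a set of formulas read disjunctively, and a rule comparing two such blocks, are due to Olivetti and Pozzato \cite{op}; our rule $\Ve$ adapts their idea. Rules linking distant nodes occur in Br\"unnler's modal calculi \cite{brunnler}. The descent to a more plausible world in $\Lc$ is related to the use of provability logic in \cite{ggos,crt}. Ladders are a syntactic form of the linearly ordered models of Lehmann and Magidor \cite{lm} and Friedman and Halpern \cite{fh}; see also \cite{ggop,rozplokhas}. The complexity classification, and the existence of polynomial models under absoluteness, are due to \cite{fh}. The deletion procedure in Theorem \ref{thm:time} follows Pratt \cite{pratt}.

Two matters are not addressed here. Our proof of cut admissibility is semantic, and we have not given a syntactic elimination procedure. Also, optimality was reached by changing the form of sequents, and we do not know whether the labelled calculi of \cite{gno} admit optimal strategies as they stand.

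\end{document}
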